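\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\setlist[enumerate]{label=(\alph*),itemsep=0pt}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{ex}[dfn]{Example}
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[dfn]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\en}{end}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\St}{\mathrm{St}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Sym}{\mathfrak{S}}
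\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\cH}{\mathcal{H}}

\title{$\tau$-Tilting finite and $g$-tame group algebras\\ have hyperfocal subgroups of bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that there is an absolute constant $\kappa$ with the following property. For every prime $p$ and every finite group $G$, if the principal $p$-block of $G$ is $\tau$-tilting finite, or merely $g$-tame, then the $p$-hyperfocal subgroup of $G$ is generated by $\kappa$ elements. Up to the value of the constant, this is the rank bound predicted by a conjecture of Hiramae and Kozakai. The proof uses the classification of finite simple groups, together with an inequality for the Cartan matrices of quotients of $g$-tame algebras which passes to normal subgroups. We also show that the isomorphism type of the hyperfocal subgroup does not determine $g$-tameness.
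\end{abstract}

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic $p>0$. All algebras and modules are finite dimensional over $k$, and modules are left modules. The \textit{rank} of a finite $p$-group is its minimal number of generators.

An algebra is \textit{$\tau$-tilting finite} if it has finitely many basic support $\tau$-tilting modules, or equivalently finitely many bricks \cite{DIJ}. The $g$-cones of its two-term silting complexes then cover the real Grothendieck group. An algebra is \textit{$g$-tame} if the union of these cones is dense. Tame algebras are $g$-tame \cite{PYK}, and tame blocks of finite groups are $\tau$-tilting finite \cite{EJR}.

The representation type of a block can be read off from its defect group, but $\tau$-tilting finiteness cannot. Hiramae and Kozakai \cite{HK} proposed to look instead at the \textit{$p$-hyperfocal subgroup} $R$ of $G$, that is, a Sylow $p$-subgroup of $O^p(G)$. They proved that $kG$ is $\tau$-tilting finite if $R$ is cyclic, or if $p=2$ and $R$ is dihedral, semidihedral or generalized quaternion, and they conjectured the converse. Their conjecture predicts in particular that $\tau$-tilting finiteness forces $R$ to have rank at most two. Hiramae \cite{H} asked further which subgroups govern $g$-tameness, and noted that nothing was known about this question.

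Earlier results in the converse direction concern particular families. They include semidirect products of abelian $p$-groups by abelian $p'$-groups \cite{HK}, certain subgroups of generalized symmetric groups \cite{H}, direct products \cite{K}, and Hecke algebras of types $A$ and $B$, in particular symmetric groups for odd $p$ \cite{ALS,Sp,ALSW}. The purpose of this paper is to bound the rank of $R$ for all finite groups and all primes.

We take from \cite{H} the idea of testing an algebra on the Cartan matrix of a quotient. The test used there needs a selfinjective quotient. The following form of the dimension count of Tits (compare \cite{DF}) applies to every quotient.

\begin{prop}[See Proposition \ref{gtame}]
Let $\Lambda$ be a $g$-tame algebra and $I$ an ideal. Then all projective $\Lambda/I$-modules $P,Q$ satisfy
$$\dim_k\Hom(Q,P)\leq\dim_k\End(P)+\dim_k\End(Q).$$
\end{prop}

We call an algebra with this property \textit{Cartan tame}. An equivariant version of the property passes from the principal block of $G$ to the principal blocks of its normal sections. This leaves two problems. One is to bound the dimension of a $p$-section on which a chief factor acts; we do this in Section 4 by estimating the coefficients of block idempotents. The other concerns the simple groups themselves.

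\begin{prop}[See Proposition \ref{simple}]
The Sylow $p$-subgroups of the nonabelian finite simple groups $S$ whose principal block is Cartan tame relative to $\Aut(S)$ have rank bounded by an absolute constant.
\end{prop}

Combining the two, we obtain our main result.

\begin{thm}[See Theorem \ref{main}]\label{imain}
There is a constant $\kappa$, independent of $p$ and of $G$, such that the following holds for every finite group $G$. If the principal block of $kG$ is $g$-tame, in particular if $kG$ is $\tau$-tilting finite, then the $p$-hyperfocal subgroup of $G$ has rank at most $\kappa$.
\end{thm}

Thus hyperfocal rank at most one implies $\tau$-tilting finiteness by \cite{HK}, while hyperfocal rank greater than $\kappa$ excludes even $g$-tameness. In the latter case the principal block has infinitely many stable bricks of one dimension (Corollary \ref{bricks}).

The proof depends on the classification of finite simple groups. We do not compute $\kappa$, and we do not decide the conjecture of \cite{HK} for hyperfocal subgroups of rank at most $\kappa$. Two features of Theorem \ref{imain} are unavoidable. No criterion for $g$-tameness can depend only on the isomorphism type of $R$ (Example \ref{ranktwo}), and the theorem fails for nonprincipal blocks (Remark \ref{nonprincipal}).

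\medskip
\noindent\textbf{Notation.} We put $\hom(M,M')=\dim_k\Hom(M,M')$ and $\en(M)=\hom(M,M)$. The principal block of $kG$ is $B_0(G)$. The symmetric and alternating groups are $\Sym_m$ and $\Alt_m$. A quantity is \textit{bounded} if it is bounded above by an absolute constant, and \textit{large} if it exceeds a suitable absolute constant. The letters $c,C$ denote positive absolute constants, which may change from line to line. None of these constants depends on $p$ or $k$.

\section{Preliminaries}

\subsection{$g$-Tame algebras}

A complex $T=(Q\xrightarrow{f}P)$ of projective $\Lambda$-modules in degrees $-1,0$ is \textit{presilting} if $\Hom(T,T[1])=0$ in the homotopy category. This says that the map
\begin{equation}\label{presilt}
\End(P)\oplus\End(Q)\longrightarrow\Hom(Q,P),\qquad(a,b)\longmapsto af+fb
\end{equation}
is surjective. The class of $T$ in $K_0(\Lambda\textrm{-proj})$ is $[P]-[Q]$. The \textit{$g$-cone} of $T$ is the cone in $K_0(\Lambda\textrm{-proj})\otimes\mathbb{R}$ spanned by the classes of its indecomposable summands.

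\begin{dfn}
An algebra $\Lambda$ is \textit{$g$-tame} if the union of the $g$-cones is dense.
\end{dfn}

Every $\tau$-tilting finite algebra is $g$-tame \cite[Theorem 4.7]{As}.

\begin{lem}\label{lattice}
If $P,Q$ are projective and $[P]-[Q]$ lies in a $g$-cone, then there is a presilting complex $Q\to P$.
\end{lem}
\begin{proof}
The classes of the nonisomorphic indecomposable summands of a two-term presilting complex extend to a $\mathbb{Z}$-basis of $K_0(\Lambda\textrm{-proj})$. Hence $[P]-[Q]$ is the class of a presilting complex $Q_0\to P_0$, and we may assume that $P_0$ and $Q_0$ have no common summand (see \cite{AIR} for both facts). Then $P\cong P_0\oplus X$ and $Q\cong Q_0\oplus X$ for some $X$. Add the identity map of $X$.
\end{proof}

\subsection{Finite simple groups}

To a simple group $S$ of Lie type we attach a simple algebraic group $\bG$ of rank $r$ and a Steinberg endomorphism $F$. The map $F$ acts on the real span of the weights as $q$ times an isometry; the number $q$ is irrational for the Suzuki and Ree groups. We have
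$$cq^{\dim\bG}\leq|\bG^F|\leq Cq^{\dim\bG},\qquad \St(1)^2=q^{\dim\bG-r},$$
where $\St$ is the Steinberg character. We use \cite{Ca,CE,GLS,Ja} for the standard theory of these groups, and we need the following facts about a nonabelian finite simple group $S$.

\begin{thm}\label{facts}
\begin{enumerate}
\item \textup{\cite{AG,GLS}} $S$ is generated by two elements, and so is its Schur multiplier.
\item \textup{\cite{LS}} For $1\neq x\in S$, every element of $S$ is a product of at most $C\log|S|/\log|x^S|$ conjugates of $x$.
\item \textup{\cite[Section 5.3]{KL}} A nontrivial irreducible representation of $\Alt_m$, $m\geq9$, has degree at least $m-2$ in every characteristic. If $S$ is of Lie type, a nontrivial irreducible representation outside the defining characteristic has degree at least $cq^r$ \textup{(}Landazuri--Seitz\textup{)}.
\item \textup{\cite{VK}} For large $m$, every $\chi\in\Irr(\Sym_m)$ satisfies $\chi(1)^2\leq\exp(-c\sqrt m)\,m!$.
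\end{enumerate}
\end{thm}

\section{Cartan matrices and $g$-tameness}

\subsection{Cartan tame algebras}

Let a group $\Gamma$ act on an algebra $\Lambda$ by automorphisms. A module is \textit{$\Gamma$-stable} if it is isomorphic to all its twists by elements of $\Gamma$.

\begin{dfn}
The pair $(\Lambda,\Gamma)$ is \textit{Cartan tame} if
\begin{equation}\label{cartan}
\hom(Q,P)\leq\en(P)+\en(Q)
\end{equation}
for every $\Gamma$-stable ideal $I$ and all $\Gamma$-stable projective $\Lambda/I$-modules $P,Q$. We omit $\Gamma$ when it is trivial.
\end{dfn}

Applying \eqref{cartan} to $P^{\oplus a}$ and $Q^{\oplus b}$ for all $a,b$ gives
\begin{equation}\label{cartan2}
\hom(Q,P)^2\leq4\en(P)\en(Q).
\end{equation}
Cartan tameness is preserved when $\Gamma$ is enlarged. It is unaffected by inner automorphisms, since these stabilize all ideals and modules.

\begin{prop}\label{gtame}
Every $g$-tame algebra is Cartan tame.
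\end{prop}
\begin{proof}
Fix an ideal $I$. Let $P,Q$ be projective $\Lambda$-modules such that $[P]-[Q]$ lies in a $g$-cone. By Lemma \ref{lattice}, the map \eqref{presilt} is surjective for some $f$. It remains surjective after reduction modulo $I$, so \eqref{cartan} holds for $P/IP$ and $Q/IQ$.

Both sides of this inequality are quadratic forms in the multiplicity vectors $(x,y)$ of $(P,Q)$, with coefficients taken from the Cartan matrix of $\Lambda/I$. We have proved it for all rational $(x,y)$ with positive entries such that $x-y$ lies in a $g$-cone. The $g$-cones are rational and their union is dense, so these points are dense in the positive orthant. The assertion follows by continuity.
\end{proof}

For related results on $\tau$-tilting modules and normal subgroups, see \cite{KK}.

\begin{lem}\label{inherit}
\begin{enumerate}
\item If $(\Lambda,\Gamma)$ is Cartan tame, then so are $(\Lambda/I,\Gamma)$ and $(e\Lambda e,\Gamma)$, for every $\Gamma$-stable ideal $I$ and every $\Gamma$-fixed idempotent $e$.
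\item If $B_0(G)$ is Cartan tame and $L\leq K$ are normal subgroups of $G$, then $(B_0(K/L),G)$ is Cartan tame.
\item Let $S$ be a finite group. If $(B_0(S^t),\Aut(S)\wr\Sym_t)$ is Cartan tame, then so is $(B_0(S),\Aut(S))$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The first assertion is clear. For a stable ideal $I'$ of $e\Lambda e$, the ideal $I=\Lambda I'\Lambda$ is stable and $eIe=I'$. The functor $(\Lambda/I)e\otimes-$ is fully faithful on projective $e\Lambda e/I'$-modules and preserves projectivity and stability.

(b) Since $B_0(G/L)$ is a quotient of $B_0(G)$, we may assume $L=1$. Put $B=B_0(G)$ and $b=B_0(K)$. As a $b$-$b$-bimodule, $B$ is a nonzero summand of $\bigoplus_{g\in G/K}bg$, and each $bg$ is indecomposable. Thus $B$ is isomorphic to a sum of $m\geq1$ bimodules of the form $bg$.

Let $I$ be a $G$-stable ideal of $b$, and let $P,Q$ be $G$-stable projective $b/I$-modules. Then $BI$ is an ideal of $B$, and $B\otimes_bP$ is a projective $B/BI$-module whose restriction to $b$ is $P^{\oplus m}$. The same holds for $Q$. By adjunction, $B\otimes_b-$ multiplies each term of \eqref{cartan} by $m$.

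(c) Let $I$ be a stable ideal of $B_0(S)$, let $\Lambda=B_0(S)/I$, and let $P,Q$ be stable projective $\Lambda$-modules. Let $a,b$ be the multiplicities of the trivial module in their tops. Let $\pi_i:B_0(S)^{\otimes t}\to\Lambda$ be the projection on the $i$-th factor and the augmentation on the others. The map $(\pi_1,\ldots,\pi_t)$ has stable kernel. Its image $\Lambda'$ is the fibre product of $t$ copies of $\Lambda$ over $k$ if the trivial module is a $\Lambda$-module. Otherwise $\Lambda'=\Lambda^t$ and $a=b=0$.

Inducing along the diagonal map $\Lambda\to\Lambda'$ gives stable projective modules $P',Q'$. We have $\hom(Q',P')=t\hom(Q,P)-(t-1)ab$, and similarly for $\en(P')$ and $\en(Q')$. Hence
$$t\bigl(\hom(Q,P)-\en(P)-\en(Q)\bigr)\leq-(t-1)(a^2+b^2-ab)\leq0.\qedhere$$
\end{proof}

\subsection{Stars}

Let $Y$ be a set of simple modules. The \textit{$Y$-trace} of a module $M$ is the sum of the images of all maps to $M$ from projective covers of members of $Y$. It is the smallest submodule $Z$ such that $M/Z$ has no composition factor in $Y$. The next lemma is an equivariant variant of the subquiver arguments in \cite{Ad,ALS,Sp}.

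\begin{lem}\label{star}
Let $(\Lambda,\Gamma)$ be Cartan tame, and let $X,Y$ be disjoint $\Gamma$-stable sets of simple modules. Let $M$ be a module whose top is simple and lies in $X$, and which has no other composition factor in $X$. If $Z$ is the $Y$-trace of $M$, then
$$\sum_{y\in Y}[Z/\rad Z:y]^2\leq4.$$
\end{lem}
\begin{proof}
In a decomposition of $1$ into primitive orthogonal idempotents, let $e_X$ and $e_Y$ be the sums of the terms belonging to $X$ and $Y$. Put $J=\rad\Lambda$. The ideal $I$ generated by $e_XJe_X$ and $e_YJe_Y$ does not depend on the decomposition, so it is stable. Let $P_x,P_y$ be the projective covers over $\Lambda/I$. Then $\hom(P_x,P_{x'})=\delta_{xx'}$ for $x,x'\in X$, and likewise for $Y$.

Let $\mathsf A$ be the matrix $(\hom(P_y,P_x))_{y\in Y,x\in X}$. By \eqref{cartan} and continuity, $u^\top\mathsf Av\leq|u|^2+|v|^2$ for all $\Gamma$-invariant nonnegative real vectors $u,v$. The matrix $\mathsf A$ is nonnegative and $\Gamma$-invariant. Averaging a pair of nonnegative singular vectors over $\Gamma$ shows that its operator norm is attained at invariant nonnegative vectors. Hence this norm is at most $2$, and every column of $\mathsf A$ has squared length at most $4$.

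Let $x$ be the top of $M$. Since $e_XJM=0$, we have $e_Y(M/IM)=e_YM/e_YJe_YM$. This is also $e_Y(Z/\rad Z)$, because $Z=\Lambda e_YM$. As $M/IM$ is a quotient of $P_x$, it follows that $[Z/\rad Z:y]\leq\hom(P_y,P_x)$ for all $y\in Y$.
\end{proof}

\begin{cor}\label{H1}
Let $\Gamma$ act on a finite group $K$, and assume that $(B_0(K),\Gamma)$ is Cartan tame. Then $\sum_E(\dim_kH^1(K,E))^2\leq4$, where $E$ runs over the nontrivial simple $kK$-modules.
\end{cor}
\begin{proof}
Take $X=\{k\}$, and let $Y$ consist of the other simple $B_0(K)$-modules. Let $M$ be the largest quotient of the projective cover of $k$ whose radical is a direct sum of members of $Y$.
\end{proof}

\subsection{Square zero extensions of group algebras}

\begin{dfn}
Let $H$ be a finite group and $V$ a faithful $kH$-module. A \textit{$V$-extension} of $kH$ is an algebra $A$ with an ideal $J$ such that $J^2=0$, $A/J=kH$, and $J$ is isomorphic to the bimodule $V\otimes kH$ with action $h(v\otimes x)h'=hv\otimes hxh'$. An action of $\Gamma$ on $A$ is required to preserve $J$ and to induce automorphisms of $H$.
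\end{dfn}

\begin{lem}\label{connected}
The only central idempotents of a $V$-extension are $0$ and $1$.
\end{lem}
\begin{proof}
If $\sum b_hh$ is the image in $kH$ of a central element, then $\sum b_h\,hv\otimes h=\sum b_h\,v\otimes h$ for all $v\in V$. Since $V$ is faithful, $b_h=0$ for $h\neq1$.
\end{proof}

For the rest of this section and throughout Section 4, we make the following assumption.
\begin{quote}
$(*)$\quad $A$ is a $V$-extension of $kH$, the pair $(A,\Gamma)$ is Cartan tame, and $N$ is a $\Gamma$-stable normal subgroup of $H$.
\end{quote}
We write $n$ for the total dimension of the nontrivial composition factors of $V$ as a $kN$-module, and $\varphi$ for the Brauer character of $V$. We write $\cd_V(g)$ for the codimension of the fixed space of $g$. For $kN$-modules and idempotents of $kN$, \textit{stable} means stable under both $H$ and $\Gamma$.

\begin{lem}\label{tensor}
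Let $e$ be a stable central idempotent of $kN$. Let $P,Q$ be stable projective $kN$-modules with $eP=P$ and $eQ=0$. Then
$$\hom(Q,V\otimes P)^2\leq4\en(P)\en(Q).$$
In particular, if $P$ is a stable simple projective module with block idempotent $e$, then $Q=(1-e)(V\otimes P)$ satisfies $\en(Q)\leq4$. If $N$ is an abelian $p'$-group, then $n\leq4$.
\end{lem}
\begin{proof}
The idempotent $e$ is central in $kH$, so $I=eJe+(1-e)J(1-e)$ is a $\Gamma$-stable ideal of $A$. Lift $\Ind_N^HP$ and $\Ind_N^HQ$ to projective $A/I$-modules $\widetilde P$ and $\widetilde Q$. Then
$$J\widetilde P\cong(1-e)(V\otimes\Ind_N^HP),\qquad J\widetilde Q\cong e(V\otimes\Ind_N^HQ).$$
Hence $\hom(\widetilde Q,\widetilde P)$, $\en(\widetilde P)$ and $\en(\widetilde Q)$ are $|H:N|$ times $\hom(Q,V\otimes P)$, $\en(P)$ and $\en(Q)$, respectively. Apply \eqref{cartan2}.

The module $V\otimes P$ is stable, since $J\otimes_{kH}\Ind_N^HP$ restricts to a direct sum of copies of it. For $Q=(1-e)(V\otimes P)$ we have $\hom(Q,V\otimes P)=\en(Q)$, which gives the second assertion. The last one is the case $P=k$.
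\end{proof}

Let $\mathcal E\subset\Irr(N)$ be a union of $p$-blocks which is stable under $\Aut(N)$ and under Galois conjugation. With $e_\chi$ the central idempotent of $\chi$, we call
$$\varepsilon=\sum_{\chi\in\mathcal E}e_\chi-\sum_{\chi\notin\mathcal E}e_\chi=\sum_{g\in N}\varepsilon(g)g\in\mathbb QN$$
a \textit{sign} of $N$. Its coefficients vanish at $p$-singular elements, and $\varepsilon(g^j)=\varepsilon(g)$ for $j$ prime to $|N|$. Since $\varepsilon^2=1$, we have $\sum_g\varepsilon(g)^2=1$. Finally, $\varepsilon(1)=2\mu-1$, where $\mu=\sum_{\chi\in\mathcal E}\chi(1)^2/|N|$ is the \textit{mass} of $\mathcal E$.

\begin{lem}\label{sign}
Every sign $\varepsilon$ of $N$ satisfies $\displaystyle\sum_{g\in N}\varepsilon(g)^2\cd_V(g)\leq8\sqrt{1-\varepsilon(1)^2}$.
\end{lem}
\begin{proof}
Write $kN=P\oplus Q$, where $P$ is the sum of the blocks in $\mathcal E$. Then $\en(P)\en(Q)=|N|^2(1-\varepsilon(1)^2)/4$. Put $f=(1+\varepsilon)/2$. The projective characters of $P$ and $Q$ are $g\mapsto|N|f(g)$ and $g\mapsto|N|(1-f)(g)$. As $\sum_gf(g)^2=f(1)$, we get
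$$\hom(Q,V\otimes P)=|N|\sum_gf(g)^2(\varphi(1)-\varphi(g))=\frac{|N|}4\sum_g\varepsilon(g)^2(\varphi(1)-\varphi(g)).$$
The mean of the Galois conjugates of a root of unity other than $1$ is at most $1/2$. Averaging over the substitutions $g\mapsto g^j$ therefore shows that the right hand side is at least $\frac{|N|}8\sum_g\varepsilon(g)^2\cd_V(g)$. Apply Lemma \ref{tensor}.
\end{proof}

\section{Actions of simple groups}

We keep assumption $(*)$, and suppose that $N=S^t$ with $S$ nonabelian simple. For $x\in S$ put $\ell(x)=\log|x^S|/\log|S|$.

\begin{lem}\label{codim}
Let $W=W_1\otimes\cdots\otimes W_t$ be a simple $kN$-module with $W_i$ nontrivial. Every $p'$-element $g=(g_1,\ldots,g_t)$ satisfies $\cd_W(g)\geq c\,\ell(g_i)\dim W$.
\end{lem}
\begin{proof}
For $x\in S$, let $\nu(x)$ be the least rank of $x-\zeta$ on $W_i$, for $\zeta\in k$. Then $\nu$ is a class function and $\nu(xy)\leq\nu(x)+\nu(y)$. Two generators $a,b$ of $S$ have no common eigenvector in $W_i$, so $\nu(a)+\nu(b)\geq\dim W_i$. Theorem \ref{facts} (b) now gives $\nu(g_i)\geq c\,\ell(g_i)\dim W_i$. Diagonalizing $g$ on the other tensor factors, we get $\cd_W(g)\geq\nu(g_i)\dim W/\dim W_i$.
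\end{proof}

If $\varepsilon$ is a sign of $S$, then $\varepsilon^{\otimes t}$ is a sign of $N$. Put $a=1-\varepsilon(1)^2$. Applying Lemma \ref{sign} to $\varepsilon^{\otimes t}$ and Lemma \ref{codim} to each nontrivial composition factor of $V$, we obtain
\begin{equation}\label{key}
n\sum_{x\in S}\varepsilon(x)^2\ell(x)\leq C\min\{1,\sqrt{ta}\}.
\end{equation}
Let $n_0\geq2$ be the least dimension of a nontrivial simple $kS$-module. Since $V$ is faithful, each of the $t$ factors of $N$ acts nontrivially on some composition factor of $V$. A simple module on which $j\geq1$ factors act nontrivially has dimension at least $n_0^j\geq jn_0$. Hence
\begin{equation}\label{nmin}
n\geq tn_0.
\end{equation}

\begin{prop}\label{action}
\begin{enumerate}
\item If $S=\Alt_m$ with $m<170p$, or $S$ is of Lie type in characteristic different from $p$, then $|S|$ is bounded.
\item If $S$ is a $p'$-group, then $n$ is bounded.
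\item If $S$ is of Lie type in characteristic $p$, with $r$ bounded and $|S|$ large, then $n$ is bounded.
\end{enumerate}
\end{prop}
\begin{proof}
(a) \textit{Alternating groups.} Let $b$ run over the sums of the $\Sym_m$-orbits of block idempotents, lifted to $\mathbb QS$, and let $\mu_b$ be the corresponding masses. The characters belonging to $b$ lie under one block of $\Sym_m$. If $p>m$, this block has one character. Otherwise its characters are indexed by the $p$-multipartitions of a number less than $170$, so there are at most $Cm^{170}$ of them. By Theorem \ref{facts} (d), $\mu_*=\max_b\mu_b$ tends to $0$ as $m\to\infty$, uniformly in $p$.

For large $m$, every element $\varepsilon=\sum_b\pm b$ is a sign of $S$. The mean of $\varepsilon(x)^2$ over all these choices is $w(x)=\sum_bb(x)^2$, a probability distribution on $S$. By the Cauchy--Schwarz inequality and column orthogonality,
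$$w(x)\leq\frac{\mu_*}{|S|}\sum_{\chi\in\Irr(S)}|\chi(x)|^2=\frac{\mu_*}{|x^S|}.$$
Thus every conjugacy class has $w$-measure at most $\mu_*$. Let $u(x)$ be the number of points moved by $x$. The number of classes with $u(x)\leq s$ is bounded in terms of $s$, so $\sum_xw(x)u(x)\to\infty$ uniformly in $p$.

An element centralizing $x$ is determined by its action on the fixed points of $x$ and on one point of each nontrivial cycle. For $x\neq1$ and $u=u(x)$ this gives
$$|x^S|\geq\frac{m!}{2\,(m-u)!\,m^{u/2}}\geq\frac12\left(\frac{\sqrt m}3\right)^u\geq m^{u/4}$$
when $m$ is large. So $\ell(x)\geq u(x)/4m$. Since $n\geq m-2$, averaging \eqref{key} over the signs shows that $\sum_xw(x)u(x)$ is bounded. Hence $m$ is bounded.

\textit{Groups of Lie type.} Assume that $|S|$ is large. Take $\bG$ adjoint, so that $S$ is the derived subgroup of $\bG^F$. Let $\mathcal E$ be the block of $S$ containing $\St$. It defines a sign $\varepsilon$, and its mass satisfies $\mu\geq\St(1)^2/|S|\geq cq^{-r}$. We shall show that
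\begin{equation}\label{mass}
1-\mu\geq c\,r^{-1}q^{-r}.
\end{equation}

There are an $F$-stable maximal torus $\bT$ and a character $\theta$ of $\bT^F$ of $p'$-order such that
$$\theta|_{\bT^F\cap S}\neq1,\qquad|\bT^F|\leq Cq^r,\qquad|N_{\bG^F}(\bT):\bT^F|\leq Cr.$$
For bounded $r$, Burnside's theorem gives an element of $S$ of prime order different from $p$ and from the defining characteristic. We take any $\bT$ containing it. For large $r$ the group is classical. In types $A_r$ and ${}^2A_r$, consider the tori of cycle types $(r+1)$ and $(r,1)$. In the other types, consider two tori whose signed cycle types consist of a positive cycle of length $r-1$, respectively $r-2$, and one further cycle. These tori satisfy the two inequalities. By Zsigmondy's theorem their orders are divisible by two different primes, one for each torus, which do not divide $|\bG^F:S|$. One of these primes is not $p$, and we take $\theta$ of that order.

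Every block of $\bG^F$ covering $\mathcal E$ contains a character lying over $\St$ \cite[Theorem 9.4]{N}. Such a character is $\St\otimes\lambda$ with $\lambda$ a linear character of $\bG^F/S$. By the theorem of Brou\'e and Michel \cite{BM}, the $p'$-part of the semisimple label of a character is constant on blocks. So if a constituent of the Deligne--Lusztig character $\rho=R_{\bT}^{\bG}(\theta)$ belonged to such a block, $\theta$ would be the restriction of $\lambda_{p'}$. This is impossible, as $\theta$ is nontrivial on $\bT^F\cap S$. The characters of $\bG^F$ not lying over $\mathcal E$ have total mass $1-\mu$. The Cauchy--Schwarz inequality therefore gives
$$1-\mu\geq\frac{\rho(1)^2}{\langle\rho,\rho\rangle|\bG^F|}=\frac{|\bG^F|}{\langle\rho,\rho\rangle\,\St(1)^2|\bT^F|^2}.$$
Since $\langle\rho,\rho\rangle\leq|N_{\bG^F}(\bT):\bT^F|$, this proves \eqref{mass}.

Consequently $a=4\mu(1-\mu)\geq cr^{-1}q^{-r}$. Also $\sum_x\varepsilon(x)^2\ell(x)\geq a/\log_2|S|$. By \eqref{key} and \eqref{nmin}, $n_0\sqrt a\leq C\log|S|$. As $n_0\geq cq^r$, we get $q^{r/2}\leq Cr^{5/2}\log q$. This bounds $r$ and $q$.

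(b) By (a) and the classification, $|S|$ is bounded. Apply \eqref{key} to the sign given by $\mathcal E=\{1_S\}$.

(c) Take $\bG$ simply connected, and inflate $V|_N$ to $\mathbf H^F$, where $\mathbf H=\bG^t$. The Steinberg module $P$ of $\mathbf H^F$ is a stable simple projective $kN$-module. Write $V\otimes P=P^{\oplus z}\oplus Q$, where $Q$ has no summand $P$. The number of $F$-stable maximal tori of $\mathbf H$ containing an element $g\in\mathbf H^F$ is $\St(g)^2$, by Steinberg's formulae (see \cite[Theorems 3.4.1 and 6.5.9]{Ca}). So Lemma \ref{tensor} gives
$$4\geq\en(Q)=\langle(\varphi-z)\St,(\varphi-z)\St\rangle=\sum_{\bT}\frac{|\bT^F|}{|\mathbf H^F|}\langle\varphi-z,\varphi-z\rangle_{\bT^F}.$$
The coefficients $|\bT^F|/|\mathbf H^F|$ add up to $\langle\St,\St\rangle=1$. The last inner product is at least the codimension of the fixed space of $\bT^F$ on $V$. Hence this codimension is at most $4$ for some $\bT$.

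Since $q$ is large, $\bT^F$ contains an element $g$ all of whose components are noncentral. As $r$ is bounded and nontrivial classes of $S$ have at least $cq$ elements, $\ell(g_i)\geq c$ for all $i$. Lemma \ref{codim} gives $cn\leq\cd_V(g)\leq4$.
\end{proof}

\section{When principal blocks of simple groups are Cartan tame}

In this section we prove the following proposition.

\begin{prop}\label{simple}
Let $S$ be a nonabelian finite simple group such that $(B_0(S),\Aut(S))$ is Cartan tame. Then a Sylow $p$-subgroup of $S$ has bounded rank. Moreover, $m<170p$ if $S=\Alt_m$, and $r$ is bounded if $S$ is of Lie type in characteristic $p$.
\end{prop}

We may ignore any finite set of simple groups. By the classification, it remains to treat the three families below.

\subsection{Hecke algebras and alternating groups}

Let $\cH_v(m)$ be the Hecke algebra of $\Sym_m$ with parameter $v\in k^\times$ of finite order. Its quantum characteristic $e$ is $p$ if $v=1$, and is the order of $v$ otherwise. We label Specht modules as Dipper and James do. Thus, for $e$-regular $\lambda$, the module $S^\lambda$ has simple top $D^\lambda$, and its other composition factors $D^\nu$ satisfy $\nu\rhd\lambda$. The principal block is the one containing $D^{(m)}$. For $e\geq3$, much sharper results on bricks are proved in \cite{ALS,Sp}; we need a construction which also covers $e=2$ and restricts to alternating groups.

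\begin{lem}\label{hecke}
If $m\geq54e$, then the principal block of $\cH_v(m)$ is not Cartan tame.
\end{lem}
\begin{proof}
Define a partition $\lambda$ of $m$ by
$$\lambda=(m-42e,\ 12e-5,\ 10e-3,\ 8e-1,\ 6e+1,\ 4e+3,\ 2e+5).$$
Modulo $e$, the numbers $\lambda_i-i$ are $m-1,-7,-6,\ldots,-2$. So $\lambda$ has the same $e$-core as $(m)$. For $2\leq i\leq6$, let $\mu^i$ be obtained from $\lambda$ by moving one node from row $i+1$ to row $i$. All six partitions have distinct parts, so they are $e$-regular. The $\mu^i$ are pairwise incomparable, and each covers $\lambda$ in the dominance order. Since $\lambda_i-\lambda_{i+1}=2e-2$, the row and column removal theorems \cite[Section 4.2]{Do} give
$$[S^\lambda:D^{\mu^i}]=[S^{(2e-1,1)}:D^{(2e)}]=1.$$

Up to the sign automorphism, the Schur functor sends the Weyl module $\Delta(\lambda')$ of the $v$-Schur algebra to $S^\lambda$, and sends $L(\mu')$ to $D^\mu$ for $e$-regular $\mu$ \cite{Ma}. The weight $(\mu^i)'$ is maximal among the composition factors of $\rad\Delta(\lambda')$. So there is a nonzero map $\Delta((\mu^i)')\to\Delta(\lambda')$, and it gives a nonzero map $\psi_i:S^{\mu^i}\to S^\lambda$.

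Put $X=\{D^\lambda\}$ and $Y=\{D^{\mu^2},\ldots,D^{\mu^6}\}$. The image of $\psi_i$ has simple top $D^{\mu^i}$ and no other composition factor in $Y$. Hence the sum of these images is the $Y$-trace of $S^\lambda$, and its top is $\bigoplus_iD^{\mu^i}$. This top has length five, so Lemma \ref{star} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{simple} for alternating groups]
Suppose $m\geq170p$, and use the modules above with $v=1$ and $e=p$. Put $b=42p$. We claim that the modules $D^\nu$ with $\nu_1\geq m-b$ restrict to pairwise nonisomorphic simple $k\Alt_m$-modules.

For $p=2$, a module $D^\nu$ can split on restriction only if $\nu_1-\nu_2\leq2$ \cite{Be}, and the claim follows. For odd $p$, let $E$ be generated by $2b+1$ disjoint transpositions. Each $\nu$-tabloid is fixed by at least $b+1$ of them. So every character of $E$ occurring in $D^\nu$ takes the value $-1$ on at most $b$ generators, whereas those occurring in $D^\nu\otimes\mathrm{sgn}$ do so on at least $b+1$. Thus no module of our family is the sign twist of a module of the family, which proves the claim.

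Let $M$ be $S^\lambda$ or $S^{\mu^i}$, and let $D$ be a composition factor of $M$. The space $\Hom_{\Alt_m}(M,D)=\Hom_{\Sym_m}(M,D\otimes k[\Sym_m/\Alt_m])$ vanishes unless $D$ is the top of $M$. So the restriction of $M$ still has simple top. The last paragraph of the proof of Lemma \ref{hecke} now applies to $B_0(\Alt_m)$, and $X,Y$ are stable under $\Aut(\Alt_m)=\Sym_m$. This is a contradiction.

Hence $m<170p$. A Sylow $p$-subgroup then embeds in $C_p\wr\Sym_{170}$, so it has bounded rank.
\end{proof}

\subsection{Groups of Lie type in nondefining characteristic}

\begin{proof}[Proof of Proposition \ref{simple} in this case]
A finite $p$-subgroup of $GL_w$ in characteristic different from $p$ is monomial over the algebraic closure, so it has rank at most $2w$. This settles the case of bounded $r$.

Let $S$ be classical, with relative Weyl group $W$ of type $A_m$, $B_m$ or $D_m$ and $m$ large. Put $q'=q^2$ for unitary groups and $q'=q$ otherwise. Let $d$ be the order of $q'$ modulo $p$. The group $S$ is a section of $GL_{2m+2}(q')$, whose Sylow $p$-subgroups embed in $GL_w((q')^d)$ with $w=\lfloor(2m+2)/d\rfloor$. It therefore suffices to bound $m/d$.

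Let $UT$ be a Borel subgroup of $S$. Let $\Gamma$ be generated by the diagonal, field and graph automorphisms, so that $\Aut(S)=\mathrm{Inn}(S)\Gamma$. Put $e_U=|U|^{-1}\sum_{u\in U}u$ and $\mathcal Y=e_UkSe_U$. By Lemma \ref{inherit} (a), the summand $\mathcal Y_0=e_UB_0(S)e_U$ of $\mathcal Y$ is Cartan tame relative to $\Gamma$.

By the Bruhat decomposition, $\mathcal Y$ is free over $kT$ on the double coset elements $T_w$, $w\in W$. They satisfy $T_wx=w(x)T_w$ for $x\in T$. The augmentation ideal $\mathfrak a$ of $kT$ generates an ideal $\mathcal J=\mathfrak a\mathcal Y$. The quotient $\cH=\mathcal Y/\mathcal J$ is the Iwahori--Hecke algebra of $W$, and $\Gamma$ acts on it by diagram automorphisms.

The algebra $\cH$ maps onto $\cH_{q'}(m')$ with $m'\in\{m,m+1\}$. In type $A_m$ this map is the identity. In type $B_m$ it sends the special generator to its parameter. In type $D_m$ it identifies the two generators at the fork. The kernel is $\Gamma$-stable, and $\Gamma$ acts on the quotient by inner automorphisms. The module $D^{(m')}$ pulls back to the $\mathcal Y$-module $e_Uk$. Hence the principal block of $\cH_{q'}(m')$ is a quotient of $\mathcal Y_0$, and it is Cartan tame. Lemma \ref{hecke} gives $m<54e$. If $d>1$, then $e=d$ and we are done.

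Suppose $d=1$. Then $m<54p$, and as $m$ is large we may assume $p\geq5$. We construct a $V$-extension as a $\Gamma$-equivariant quotient of $\mathcal Y$.

If $q\equiv1\pmod p$, all parameters are $1$ in $k$, so $\cH=kW$. By freeness, $\mathcal J/\mathcal J^2\cong V\otimes kW$, where $V=\mathfrak a/\mathfrak a^2=k\otimes_{\mathbb Z}T$. In type $A_m$, the module $V$ is the sum zero submodule of the permutation module, possibly divided by the constants. In types $B_m$ and $D_m$, it is the natural module of signed permutations. So $V$ is faithful, and $A=\mathcal Y/\mathcal J^2$ is a $V$-extension of $kW$.

Otherwise $S$ is unitary and $q\equiv-1\pmod p$. Then $\cH$ has type $B_m$, with parameter $-1$ at the special generator $T_0$ and parameter $1$ elsewhere. Its presentation identifies it with $(k[x]/(x^2))\wr\Sym_m$, where $x_1=T_0+1$. So $A=\cH/(x_1,\ldots,x_m)^2$ is a $V$-extension of $k\Sym_m$, with $V$ the permutation module.

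In both cases $e_Uk$ is an $A$-module. By Lemma \ref{connected}, $A$ is a quotient of $\mathcal Y_0$, so $(A,\Gamma)$ is Cartan tame. If the group acting on $V$ is a symmetric group, Proposition \ref{action} (a), applied to its alternating subgroup, bounds $m$. If it has type $B_m$ or $D_m$, Lemma \ref{tensor}, applied to its normal subgroup of sign changes, gives $m\leq4$.
\end{proof}

\subsection{Groups of Lie type in defining characteristic}

Take $\bG$ simply connected, with an $F$-stable Borel subgroup $\mathbf U\bT$, and put $\widetilde S=\bG^F$. Let $\Delta(\lambda)$ and $L(\lambda)$ be the Weyl and simple modules of $\bG$. For a set $J$ of simple roots, the weight spaces in $\lambda-\mathbb ZJ$ of these modules form the Weyl and simple modules of the corresponding Levi subgroup \cite[II.2.11, II.5.21]{Ja}. Recall that all simple $kS$-modules except the Steinberg module lie in $B_0(S)$ \cite[Chapter 6]{CE}. We keep the hypothesis of Proposition \ref{simple}.

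\begin{lem}\label{rank}
The rank $r$ is bounded.
\end{lem}
\begin{proof}
Suppose that $r$ is large, so that $\bG$ is classical. Number the simple roots as in Bourbaki. Put $d=2$ if $p$ is odd and $d=3$ if $p=2$. For $1\leq j\leq5$, let $I_j$ consist of the $d$ consecutive nodes starting at $5j-3$. Consider the weight whose coordinates on each $I_j$ are $(p-2,1)$ if $p$ is odd and $(1,0,1)$ if $p=2$, and whose other coordinates vanish.

Add to it at most two distinct fundamental weights $\varpi_i$, with $25<i\leq r-25$ and $|2i-r-1|>1$, so as to obtain a weight $\lambda$ in the root lattice. In type $A_r$ this is possible because $\varpi_i$ has class $i$ modulo $r+1$. In the other types, either nothing or $\varpi_{27}$ is needed. The weight $\lambda$ is $p$-restricted.

Let $v$ be a highest weight vector of $\Delta(\lambda)$. Put $M=k\widetilde Sv$, and let $\mathcal R$ be the radical of the $\bG$-module $\Delta(\lambda)$. Let $\hgt$ be the linear form with value $1$ on every simple root, and put $h_0=\hgt\lambda-d$.

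\textit{Step 1: every weight of $\mathcal R$ has height at most $h_0$.} This can be checked in Levi subgroups of semisimple rank less than $d$. Restricted Weyl modules are simple in type $A_1$, and also in type $A_2$ when $p=2$. The weight $\lambda$ vanishes on any subdiagram of type $B_2$.

\textit{Step 2: $M\cap\mathcal R$ contains a nonzero vector $w_j$ of weight $\mu_j=\lambda-\sum_{i\in I_j}\alpha_i$.} The weight $\mu_j$ is $p$-restricted and has height $h_0$. The Weyl module of the Levi subgroup of $I_j$ has radical of highest weight $\mu_j$. Indeed, $\Delta(p-2,1)$ for $SL_3$ has radical $L(p-3,0)$, and for $p=2$ the Weyl module $\mathfrak{sl}_4$ has the scalars as its radical.

The group $\widetilde S$ contains a subgroup $SL_{d+1}(p)$ acting naturally on this module. In the unitary case, this uses that $\lambda$ vanishes on the image of $I_j$ under the diagram symmetry. We check that $v$ generates the module over $SL_{d+1}(p)$. For $p=2$, this holds because $\mathfrak{sl}_4(\mathbb F_2)$ is spanned by its elements of rank one. For odd $p$, all weights $\xi$ satisfy $|\langle\xi,\alpha^\vee\rangle|\leq p-1$. So the divided powers of order at least $p$ act as zero, and the root vectors act as truncated logarithms of root elements of $SL_3(p)$. This proves Step 2.

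\textit{Step 3: $M$ has simple top $L(\lambda)$.} A simple $k\widetilde S$-module has a unique line fixed pointwise by $\mathbf U^F$. It is determined by the character of $\bT^F$ on this line and by the set of standard rank one subgroups stabilizing the line \cite[Chapter 6]{CE}. Each standard rank one subgroup generates a simple module from $v$. This follows from Steinberg's restriction theorem for the subgroups of type $SL_2$, and from the vanishing of $\lambda$ at the middle nodes for $SU_3$. Hence the image of $v$ in any simple quotient of $M$ has the same invariants as its image in $L(\lambda)$. The uniqueness of the fixed line gives $\hom(M,L(\lambda))=1$. In particular, $M$ is a $B_0(S)$-module.

\textit{Step 4.} For a $q$-restricted weight with $p$-adic expansion $\nu=\sum p^i\nu_i$, put $h(L(\nu))=\sum_i\hgt\nu_i$. This function on simple modules is $\Aut(S)$-invariant: diagonal automorphisms fix all simple modules, while field and graph automorphisms permute the digits and apply diagram symmetries.

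For any dominant $\nu$, all composition factors of $L(\nu)|_{\widetilde S}$ have $h\leq\hgt\nu$, with strict inequality unless $\nu$ is $p$-restricted. This is clear for $q$-restricted $\nu$. Otherwise write $\nu=\nu'+q\nu''$ with $\nu'$ $q$-restricted. On $\widetilde S$, the module $L(\nu)$ agrees with $L(\nu')\otimes L(\sigma\nu'')$ for a diagram symmetry $\sigma$, and we use induction on the height.

Let $X$ and $Y$ be the sets of simple $B_0(S)$-modules with $h=\hgt\lambda$ and $h=h_0$. By Steps 1 and 3, the top of $M$ is its only composition factor in $X$. Let $\mathcal R'$ be the $\bG$-submodule of $\mathcal R$ generated by the weight vectors of height $h_0$. These vectors are primitive by Step 1. So $\mathcal R'$ has a semisimple $\bG$-quotient $\mathcal R''$ into which their span injects.

The module $\Delta(\lambda)/\mathcal R'$ has no composition factor in $Y$, so the $Y$-trace $Z$ of $M$ is the $Y$-trace of $M\cap\mathcal R'$. By Step 2, the image of $M\cap\mathcal R'$ in $\mathcal R''$ contains $\bigoplus_{j=1}^5L(\mu_j)$. Traces are preserved by surjections. Hence $Z$ has a semisimple quotient of length five, contrary to Lemma \ref{star}.
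\end{proof}

\begin{lem}\label{field}
We have $q\leq p^C$.
\end{lem}
\begin{proof}
By Lemma \ref{rank}, only finitely many root systems occur. There is a weight $\nu\neq0$ with $\|\nu\|\leq Cp$ and $H^1(\bG,L(\nu))\neq0$. Indeed, let $h$ now denote the Coxeter number. If $p\geq h$, take $\nu=(p-h+1)\alpha_0$, where $\alpha_0$ is the highest short root; then $\Delta(\nu)$ has radical $k$ \cite[II.6.24]{Ja}. For each of the finitely many remaining pairs of a root system and a prime, some $\nu\neq0$ works because $\bG$ is perfect and not linearly reductive.

Choose a nonsplit extension of $k$ by $L(\nu)$. Let $E$ be the direct sum of its twists by the powers $0,\ldots,4$ of the standard Frobenius map. The weights of $E$ have norm at most $Cp^5$. A nonzero weight which is trivial on $\bT^F$ has the form $(F-1)\xi$, so it has norm at least $c(q-1)$. Thus, if $\log_pq$ is large, distinct weights of $E$ remain distinct on $\bT^F$, and every $\widetilde S$-submodule of $E$ is $\bT$-stable.

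The only closed subgroup containing $\bT$ and $\widetilde S$ is $\bG$. To see this, note that its intersection with $\mathbf U$ is a $\bT$-stable closed subgroup containing $\mathbf U^F$. This intersection is a product of root subgroups, and it must contain all the simple ones. The same holds for the negative roots.

So $E$ has the same submodules over $\widetilde S$ as over $\bG$. The centre of $\widetilde S$ acts trivially on $E$. It follows that $L(p^j\nu)$, $0\leq j\leq4$, are five distinct nontrivial simple $kS$-modules with nonzero $H^1$. This contradicts Corollary \ref{H1}.
\end{proof}

By Lemmas \ref{rank} and \ref{field}, a Sylow $p$-subgroup of $S$ has order at most $p^C$. This completes the proof of Proposition \ref{simple}.

\section{Main results}

We first treat one layer of a normal series.

\begin{prop}\label{layer}
Let $B_0(G)$ be Cartan tame. Let $K<L$ be normal subgroups of $G$ such that $K$ is a $p$-group, $L=O^p(L)$, and $N=L/K$ is a chief factor of $G$. Then a Sylow $p$-subgroup of $L$ has bounded rank.
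\end{prop}
\begin{proof}
Dividing by the Frattini subgroup of $K$, we may assume that $K$ is elementary abelian. Put $V=k\otimes_{\mathbb Z}K$. We have to bound $\dim V$ and the rank of a Sylow $p$-subgroup of $N$. By Lemma \ref{inherit}, $(B_0(L),G)$ and $(B_0(N),G)$ are Cartan tame. As before, let $n$ be the total dimension of the nontrivial composition factors of the $kN$-module $V$.

Since $N$ is a chief factor, it acts on $V$ either trivially or faithfully. In the faithful case, let $\mathfrak a$ be the augmentation ideal of $kK$. Then $A=kL/\mathfrak a^2kL$ is a $V$-extension of $kN$. It is a quotient of $B_0(L)$ by Lemma \ref{connected}. So $(*)$ holds with $H=N$ and $\Gamma=G$.

Suppose that $N$ is a $p'$-group. Since $L=O^p(L)$, the semisimple module $V$ has no trivial summand. So $\dim V=n$, and this is bounded by Lemma \ref{tensor} or Proposition \ref{action} (b).

The group $N$ is not a $p$-group, so in the remaining case $N=S^t$, with $S$ nonabelian simple of order divisible by $p$. The trivial $kS$-module is not projective and $H^1(S,k)=0$. Hence $H^1(S,E)\neq0$ for some nontrivial simple module $E$. Inflating $E$ along the $t$ projections and applying Corollary \ref{H1}, we get $t\leq4$. By Lemma \ref{inherit} (c) and Proposition \ref{simple}, a Sylow $p$-subgroup of $N$ has bounded rank.

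For a simple $kN$-module $E$, there is an exact sequence
\begin{equation}\label{five}
H^1(L,E)\longrightarrow\Hom_{kN}(V,E)\longrightarrow H^2(N,E).
\end{equation}
Its first term vanishes if $E=k$, and has dimension at most $2$ otherwise, by Corollary \ref{H1}. If $|S|$ is bounded, then so is $|N|$. In that case \eqref{five} bounds the length of the top of $V$, and hence $\dim V$.

Let $|S|$ be large. If $N$ acts trivially, then $n=0$. If it acts faithfully, Propositions \ref{simple} and \ref{action} (a) show that $S$ is of Lie type in characteristic $p$ with $r$ bounded. Then $n$ is bounded by Proposition \ref{action} (c).

It remains to count the trivial composition factors, which we do as in \cite{LST}. The long exact sequence of cohomology shows that $\dim H^0(N,-)-\dim H^1(N,-)$ is superadditive on short exact sequences. Its value is $1$ on $k$, and at least $-2$ on the other simple modules by Corollary \ref{H1}. Applying this to the dual of $V$, and using \eqref{five} and Theorem \ref{facts} (a), we obtain
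$$[V:k]\leq\hom(V,k)+2n\leq\dim H^2(N,k)+2n\leq2t+2n.$$
Thus $\dim V$ is bounded.
\end{proof}

\begin{thm}\label{main}
There is an absolute constant $\kappa$ such that, for every prime $p$ and every finite group $G$ with $B_0(G)$ Cartan tame, the $p$-hyperfocal subgroup $R$ of $G$ has rank at most $\kappa$. This applies in particular when $B_0(G)$ is $g$-tame or $\tau$-tilting finite.
\end{thm}
\begin{proof}
Let $\kappa_0$ be the bound in Proposition \ref{layer}. Let $s(G)$ be the number of nontrivial simple $kG$-modules $E$ with $H^1(G,E)\neq0$. By Corollary \ref{H1}, $s(G)\leq4$. We show by induction on $|G|$ that $R$ has rank at most $\kappa_0s(G)$. We may assume $R\neq1$.

Choose a normal subgroup $L$ of $G$ which is minimal subject to $L=O^p(L)$ and $p\mid|L|$. Then $L\leq O^p(G)$. Let $L/K$ be a chief factor of $G$. By minimality, $O^p(K)$ is a $p'$-group. Proposition \ref{layer}, applied to $G/O^p(K)$, shows that the Sylow $p$-subgroup $R\cap L$ of $L$ has rank at most $\kappa_0$.

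Since $p\mid|L|$ and $H^1(L,k)=0$, there is a nontrivial simple $kL$-module $E_0$ with $H^1(L,E_0)\neq0$. By Shapiro's lemma, some composition factor $E$ of $\Ind_L^GE_0$ satisfies $H^1(G,E)\neq0$. The group $L$ acts nontrivially on $E$. Inflation from $G/L$ is injective on $H^1$, so $s(G/L)<s(G)$.

The block $B_0(G/L)$ is Cartan tame, and $R/(R\cap L)$ is a $p$-hyperfocal subgroup of $G/L$. By induction, this quotient has rank at most $\kappa_0(s(G)-1)$. This completes the induction, and we may take $\kappa=4\kappa_0$. The last assertion follows from Proposition \ref{gtame}.
\end{proof}

\begin{cor}\label{bricks}
If the $p$-hyperfocal subgroup of $G$ has rank greater than $\kappa$, then $B_0(G)$ has infinitely many pairwise nonisomorphic bricks of the same dimension, all stable for one integral weight.
\end{cor}
\begin{proof}
By Theorem \ref{main}, the complement of the union of the $g$-cones contains a nonempty open set, and hence a rational ray. Mousavand and Paquette \cite[Corollary C]{MP} proved that every algebra with a rational ray outside its $g$-cones has such a family of bricks.
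\end{proof}

We close by showing the limits of what the hyperfocal subgroup can detect.

\begin{ex}\label{ranktwo}
Let $p\geq5$. For a divisor $d>1$ of $p-1$, let $G_d=(C_p)^2\rtimes C_d$, where $C_d$ acts faithfully by scalars. The $p$-hyperfocal subgroup is $(C_p)^2$ for every $d$. The algebra $kG_d$ is the skew group algebra $k[x,y]/(x^p,y^p)\rtimes C_d$, and it has only one block.

For $d=2$, the elements $x^2,xy,y^2$ are central and lie in the radical. Dividing by them does not change the $g$-cones \cite[Theorem 11]{EJR}. The quotient has radical square zero, and its separated quiver consists of two Kronecker quivers. It is tame, so $kG_2$ is $g$-tame by \cite{PYK}.

For $d\geq3$, divide by $(x,y)^3$. The three monomials of degree two give indecomposable projective modules $P,Q$ with $\hom(Q,P)=3$ and $\en(P)=\en(Q)=1$. By Proposition \ref{gtame}, $kG_d$ is not $g$-tame. Thus $G_2$ and $G_{p-1}$ have isomorphic Sylow and hyperfocal subgroups, but only the first has a $g$-tame group algebra.
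\end{ex}

\begin{rem}\label{nonprincipal}
Theorem \ref{main} does not extend to arbitrary blocks. Let $p$ be odd and $G=(C_p)^2\rtimes Q_8$, where $Q_8$ acts through the group of diagonal matrices with entries $\pm1$. The nonprincipal block of $kG$ has a single simple module (see \cite{BG} for such blocks), and its hyperfocal subgroup is $(C_p)^2$. Its $t$-th tensor power is a block of $kG^t$ with hyperfocal subgroup of rank $2t$. This block again has a single simple module, so it is $\tau$-tilting finite.
\end{rem}

\end{document}
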